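\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\LIP}{\mathrm{LIP}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\capa}{\mathrm{Cap}}
\newcommand{\DIFF}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\XX}{\mathsf{X}}
\newcommand{\YY}{\mathsf{Y}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\mass}{\mathsf{m}}
\newcommand{\tmass}{\tilde{\mathsf{m}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\VV}{\mathcal{V}}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\dive}{div}
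\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}

\title[Subgraphs of BV functions via the coarea formula]{Subgraphs of $\rm BV$ functions on $\rm RCD$ spaces\\ via the coarea formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Antonelli, Brena and Pasqualetto used a blow-up analysis to compute the perimeter and the normal of the subgraph of a $\BV$ function $f$ on an $\RCD(K,N)$ space. We deduce their three theorems from the coarea formula for $F(x,t)=f(x)-t$. Every superlevel set of $F$ is a translate of the subgraph, and the derivative of $F$ is a sum of two orthogonal terms. The argument involves neither blow-ups nor an approximation of the area.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(\XX,\dist,\mass)$ be an $\RCD(K,N)$ space, with $K\in\RR$ and $N<\infty$, and let $n\ge1$ be its essential dimension. The purpose of this note is to give a short proof of the formulas that relate a function $f\in\BV_\loc(\XX)$ to its subgraph
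\[
\GG_f\coloneqq\{(x,t)\in\XX\times\RR:\ t<f(x)\}.
\]

In $\RR^n$ these formulas go back to Miranda \cite{Mir64}; see \cite[Section 4.1.5]{GMS} for a full account and \cite{DMV} for Carnot groups. On doubling spaces with a Poincar\'e inequality, Ambrosio, Pinamonti and Speight \cite{APS} bounded the perimeter of $\GG_f$ from both sides, and their bounds coincide for Sobolev functions on $\RCD(K,N)$ spaces. The complete result on $\RCD(K,N)$ spaces is due to Antonelli, Brena and Pasqualetto \cite{ABP}. It consists of an area formula, a formula for the normal, and change-of-variable formulas. Cucinotta \cite{Cuc} later obtained the area formula on all proper $\RCD(K,\infty)$ spaces, by showing that the heat flow approximates the area functional. For the other two results we know of no proof besides the blow-up argument of \cite{ABP}.
\smallskip

We keep the notation of \cite{ABP}; details are in Section \ref{sec:prel}. The projections of $\XX\times\RR$ onto its factors are $\pi^1$ and $\pi^2$. The approximate limits of $f$ are $f^\wedge\le f^\vee$, their mean is $\bar f$, and $J_f=\{f^\wedge<f^\vee\}$. The density of the absolutely continuous part of $|\DIFF f|$ is $g_f$, and $C_f$ is an $\mass$-null Borel set carrying the Cantor part. The polar vector $\nu_f$ is defined by the Gauss--Green formula of \cite{BPS,BG}, and $\nu_E\coloneqq\nu_{\chi_E}$.

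\begin{defn}\label{def:normals}
Let $\Omega\subseteq\XX$ be a bounded open set and let $u=(u^1,\dots,u^k):\Omega\to\RR^k$ have Lipschitz harmonic components. On $\Omega$ and on $\Omega\times\RR$, respectively, we set
\begin{align*}
\nu_f^u&\coloneqq(\nu_f\cdot\nabla u^1,\dots,\nu_f\cdot\nabla u^k),\\
\nu_{\GG_f}^u&\coloneqq\big(\nu_{\GG_f}\cdot\nabla(u^1\circ\pi^1),\dots,\nu_{\GG_f}\cdot\nabla(u^k\circ\pi^1),\ \nu_{\GG_f}\cdot\nabla\pi^2\big).
\end{align*}
\end{defn}

The good splitting maps of \cite{ABP} are maps of this kind, with $k=n$ and $\Omega$ a ball. Their splitting property will play no role. The next three statements are \cite[Theorems 3, 4 and 5]{ABP}, read as explained in Remark \ref{rem:reading}, for this larger class of maps.

\begin{thm}\label{thm:area}
Let $f\in L^0(\mass)$. Then $f\in\BV_\loc(\XX)$ if and only if $\GG_f$ has finite perimeter locally over $\XX$, that is, $|\DIFF\chi_{\GG_f}|(\Omega\times\RR)<\infty$ for every bounded open set $\Omega\subseteq\XX$. In that case
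\[
\pi^1_*|\DIFF\chi_{\GG_f}|=\sqrt{1+g_f^2}\,\mass+|\DIFF f|\mres(C_f\cup J_f).
\]
\end{thm}

\begin{thm}\label{thm:normal}
Let $f\in\BV_\loc(\XX)$ and let $u$ be as in Definition \ref{def:normals}. At $|\DIFF\chi_{\GG_f}|$-a.e.\ $(x,t)\in\Omega\times\RR$,
\[
\nu^u_{\GG_f}(x,t)=
\begin{cases}
\dfrac{\big(g_f(x)\nu_f^u(x),\,-1\big)}{\sqrt{1+g_f(x)^2}}&\text{if }x\notin C_f\cup J_f,\\[3mm]
\big(\nu_f^u(x),\,0\big)&\text{if }x\in C_f\cup J_f.
\end{cases}
\]
\end{thm}

Put $\Theta_n(\mass,x)\coloneqq\lim_{r\searrow0}\mass(B_r(x))/(\omega_nr^n)$ where the limit exists, and $\Theta_n(\mass,x)\coloneqq0$ elsewhere.

\begin{thm}\label{thm:change}
Let $f\in\BV_\loc(\XX)$ and let $u$ be as in Definition \ref{def:normals}. Let $D\subseteq\Omega$ be Borel, let $\varphi:D\times\RR\to\RR$ be bounded and Borel, and let $1\le i\le k$. Then
\begin{enumerate}[label=\rm\roman*),itemsep=2mm,leftmargin=9mm]
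\item $\displaystyle\int_{(D\setminus J_f)\times\RR}\varphi\,(\nu^u_{\GG_f})_i\dd|\DIFF\chi_{\GG_f}|=\int_{D\setminus J_f}\varphi(x,\bar f(x))\,(\nu_f^u(x))_i\dd|\DIFF f|(x)$,
\item $\displaystyle\int_{(D\setminus J_f)\times\RR}\varphi\,(\nu^u_{\GG_f})_{k+1}\dd|\DIFF\chi_{\GG_f}|=-\int_{D\setminus J_f}\varphi(x,\bar f(x))\dd\mass(x)$,
\item $\displaystyle\int_{(D\cap J_f)\times\RR}\varphi\,(\nu^u_{\GG_f})_i\dd|\DIFF\chi_{\GG_f}|=\int_{D\cap J_f}\int_{f^\wedge(x)}^{f^\vee(x)}\varphi(x,t)\dd t\,(\nu_f^u(x))_i\,\Theta_n(\mass,x)\dd\HH^{n-1}(x)$,
\item $\displaystyle\int_{(D\cap J_f)\times\RR}\varphi\,(\nu^u_{\GG_f})_{k+1}\dd|\DIFF\chi_{\GG_f}|=0$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:reading}
Two points in the wording of the preprint of \cite{ABP} need care. First, the condition in Theorem \ref{thm:area} is called there ``locally finite perimeter''. It has to mean finiteness on cylinders, which is what the proof in \cite{ABP} uses. Finiteness on bounded subsets of $\XX\times\RR$ does not imply $f\in\BV_\loc(\XX)$, as $f(x)=1/|x|$ on $\RR$ shows. Second, the factor $\omega_n$ is missing there from the definition of $\Theta_n$. It is forced by item iii) for $\XX=\RR^n$.
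\end{rem}

Here is the strategy. The superlevel sets of
\[
F(x,t)\coloneqq f(x)-t
\]
are the vertical translates of $\GG_f$. The coarea formula therefore reads
\[
|\DIFF F|=\big(\pi^1_*|\DIFF\chi_{\GG_f}|\big)\otimes\LL^1.
\]
Moreover, $\nu_F$ is the normal to almost every translate, and one translate is enough to recover $\nu_{\GG_f}$. On the other hand $F$, unlike $\chi_{\GG_f}$, is affine in $f$. So $|\DIFF F|$ and $\nu_F$ can be computed by linearity and Pythagoras' theorem. This proves Theorems \ref{thm:area} and \ref{thm:normal}, for the absolutely continuous, Cantor and jump parts at once. Theorem \ref{thm:change} then follows by applying Theorem \ref{thm:area} to truncations of $f$.

Viewing the translates of a graph as the level sets of one function is a classical device, used for instance in level set flow \cite{ES}. The observation made here is that, together with the calculus of Brena and Gigli \cite{BG}, it replaces the whole blow-up analysis of the subgraph. We do not use good coordinates, Lusin-type approximation, the results on subgraphs in \cite{APS,ABPrank}, or the approximation in area of \cite{Cuc}. The main input is the Gauss--Green theorem, which is already needed to define $\nu_f$ and $\nu_{\GG_f}$. The structure theory of perimeters enters only in Theorem \ref{thm:change}, and only on $\XX$, to produce the measure $\Theta_n\HH^{n-1}$ in the statement.

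\section{Preliminaries}\label{sec:prel}

\subsection{Metric measure spaces}
We assume that $\mass$ has full support. The space $\XX$ is proper and uniformly locally doubling. We write $\lip h$ for the slope of $h$, and $\LIP_c(U)$ for the Lipschitz functions with compact support in an open set $U$.

\subsubsection{BV calculus}
Following \cite{Mir03}, for $h\in L^1_\loc(\mass)$ and $U$ open one sets
\[
|\DIFF h|(U)\coloneqq\inf\Big\{\liminf_{j\to\infty}\int_U\lip h_j\dd\mass:\ h_j\in\LIP_\loc(U),\ h_j\to h\text{ in }L^1_\loc(U)\Big\}.
\]
The vector space $\BV_\loc(\XX)$ consists of those $h$ for which this is finite whenever $U$ is bounded. For such $h$, $|\DIFF h|$ extends to a Radon measure. The coarea formula \cite{Mir03} states that
\begin{equation}\label{eq:coarea}
|\DIFF h|(B)=\int_\RR|\DIFF\chi_{\{h>s\}}|(B)\dd s
\end{equation}
for $h\in L^1_\loc(\mass)$ and $B$ open. If $h\in\BV_\loc(\XX)$, then $\chi_{\{h>s\}}\in\BV_\loc(\XX)$ for a.e.\ $s$, and \eqref{eq:coarea} holds for all Borel sets $B$. By the Poincar\'e inequality \cite{Raj}, for each ball $Q$ there are a ball $Q'$ and a constant $C$ such that
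\begin{equation}\label{eq:poincare}
\int_Q\int_Q|h(p)-h(q)|\dd\mass(p)\dd\mass(q)\le C\,|\DIFF h|(Q')\qquad\text{for all }h\in\BV_\loc(\XX).
\end{equation}

The essential boundary $\partial^*E$ is the set of points at which neither $E$ nor $\XX\setminus E$ has density $0$. The approximate limits of $f$ are the Borel functions
\[
f^\wedge(x)\coloneqq\sup\{t:\{f<t\}\text{ has density $0$ at }x\},\qquad
f^\vee(x)\coloneqq\inf\{t:\{f>t\}\text{ has density $0$ at }x\}.
\]
By Lebesgue's theorem both equal $f$ at $\mass$-a.e.\ point, so $\mass(J_f)=0$. The definitions give directly
\begin{equation}\label{eq:sandwich}
\{f^\wedge<t<f^\vee\}\subseteq\partial^*\{f>t\}\subseteq\{f^\wedge\le t\le f^\vee\}\qquad\text{for all }t\in\RR.
\end{equation}

\subsection{RCD spaces}

\subsubsection{The Gauss--Green formula}
A \emph{test function} is a bounded Lipschitz function $g\in D(\Delta)$ with $\Delta g\in H^{1,2}\cap L^\infty$. The capacitary tangent module $L^0_\capa(T\XX)$ of \cite{DGP} is generated by the gradients of test functions. Its elements can be multiplied by Borel functions and have a pointwise scalar product, defined $\capa$-a.e. For test functions, $\nabla g\cdot\nabla g'$ is the quasi-continuous representative of the usual product. If $\gamma\ll\capa$, then $L^2_\gamma(T\XX)$ is the space of fields with norm in $L^2(\gamma)$, up to $\gamma$-a.e.\ equality.

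Let $\VV(\XX)$ be the space of finite sums $\sum_i\phi_i\nabla g_i$, where $\phi_i\in\LIP_c(\XX)$ and the $g_i$ are test functions. The divergence of such a field is bounded, has compact support and has integral zero.

\begin{thm}[\cite{BPS,BG}]\label{thm:GG}
\leavevmode
\begin{enumerate}[label=\rm\alph*)]
\item If $\gamma\ll\capa$ is a finite Borel measure, then $\VV(\XX)$ is dense in $L^2_\gamma(T\XX)$.
\item If $h\in\BV_\loc(\XX)$, then $|\DIFF h|\ll\capa$, and there is $\nu_h\in L^0_\capa(T\XX)$, unique $|\DIFF h|$-a.e., such that $|\nu_h|=1$ holds $|\DIFF h|$-a.e.\ and
\begin{equation}\label{eq:GG}
-\int h\dive v\dd\mass=\int v\cdot\nu_h\dd|\DIFF h|\qquad\text{for all }v\in\VV(\XX).
\end{equation}
\end{enumerate}
\end{thm}

Item a) is \cite[Lemma 2.7]{BPS}; see also \cite[Lemma 2.5]{BGlvm}. The coefficients $\phi_i$ used there are bounded Sobolev functions, and these can be approximated in $L^2(\gamma)$ by elements of $\LIP_c(\XX)$. Item b) is \cite[Theorem 3.13]{BG}, extended to $\BV_\loc$ in the usual way: $\nu_h=\nu_{\eta h}$ in the interior of $\{\eta=1\}$, for $\eta\in\LIP_c(\XX)$.

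A locally Lipschitz function $w$ on an open set $U$ is \emph{harmonic} if $\int\nabla\phi\cdot\nabla w\dd\mass=0$ for all $\phi\in\LIP_c(U)$. Near any compact subset of $U$, such a function agrees with a test function, and this gives $\nabla w$ its capacitary meaning in Definition \ref{def:normals}. Indeed, let $\eta$ be a test cut-off function compactly supported in $U$ (see \cite[Lemma 6.7]{AMS} and \cite[Section 6.2]{GP}). Then $\Delta(\eta w)=w\Delta\eta+2\nabla\eta\cdot\nabla w$ lies in $H^{1,2}\cap L^\infty$, because $\nabla g\cdot\nabla g'\in H^{1,2}$ for all Lipschitz $g,g'\in D(\Delta)$ \cite[Section 3.3]{Gig}. We may thus take $v=\phi\nabla w$ in \eqref{eq:GG}:
\begin{equation}\label{eq:GGharm}
-\int h\,\nabla\phi\cdot\nabla w\dd\mass=\int\phi\,(\nu_h\cdot\nabla w)\dd|\DIFF h|\qquad\text{for all }\phi\in\LIP_c(U).
\end{equation}
This identity determines the locally bounded function $\nu_h\cdot\nabla w$ at $|\DIFF h|$-a.e.\ point of $U$.

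The next two facts belong to the calculus of \cite{BG}; the second is \cite[Lemma 3.27]{BG}. We include the proofs, which are short.

\begin{lem}\label{lem:polar}
Let $h\in\BV_\loc(\XX)$.
\begin{enumerate}[label=\rm\alph*)]
\item Let $\alpha\ll\capa$ be a Radon measure and let $\xi\in L^0_\capa(T\XX)$ have norm $1$ at $\alpha$-a.e.\ point. If $-\int h\dive v\dd\mass=\int v\cdot\xi\dd\alpha$ for all $v\in\VV(\XX)$, then $|\DIFF h|=\alpha$, and $\nu_h=\xi$ holds $\alpha$-a.e.
\item For a.e.\ $s\in\RR$, the equality $\nu_{\{h>s\}}=\nu_h$ holds $|\DIFF\chi_{\{h>s\}}|$-a.e.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $0\le\eta\in\LIP_c(\XX)$. It suffices to prove both claims on $\{\eta>0\}$.

a) Put $\gamma\coloneqq\alpha+|\DIFF h|$ and $z\coloneqq\frac{\mathrm d\alpha}{\mathrm d\gamma}\xi-\frac{\mathrm d|\DIFF h|}{\mathrm d\gamma}\nu_h$. Testing with $\eta v$ shows that $z$ is orthogonal to $\VV(\XX)$ in $L^2_{\eta\gamma}(T\XX)$, so $z=0$. Taking norms, the two densities agree, and the claim follows.

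b) Write $\nu_s\coloneqq\nu_{\{h>s\}}$ and $P_s\coloneqq|\DIFF\chi_{\{h>s\}}|$. For $v\in\VV(\XX)$, Cavalieri's formula gives
\[
\int h\dive(\eta v)\dd\mass=\int_\RR\int_{\{h>s\}}\dive(\eta v)\dd\mass\dd s.
\]
By \eqref{eq:GG} and \eqref{eq:coarea}, this says that
\[
\int_\RR\int\eta\,v\cdot(\nu_h-\nu_s)\dd P_s\dd s=0.
\]
Choose $v_j\in\VV(\XX)$ with $\sum_j\int\eta|v_j-\nu_h|\dd|\DIFF h|<\infty$. The inner integrals for $v=v_j$ and for $v=\nu_h$ differ by at most $2\int\eta|v_j-\nu_h|\dd P_s$. By \eqref{eq:coarea}, this tends to $0$ for a.e.\ $s$ and in $L^1(\RR)$. So the identity also holds for $v=\nu_h$. We conclude because $\nu_h\cdot(\nu_h-\nu_s)=\frac12|\nu_h-\nu_s|^2$ holds $P_s$-a.e., for a.e.\ $s$.
\end{proof}

\subsubsection{The product with a line}
We equip $\YY\coloneqq\XX\times\RR$ with the Pythagorean product distance and with $\tmass\coloneqq\mass\otimes\LL^1$. It is an $\RCD(\min\{K,0\},N+1)$ space \cite{AGS,EKS}, so everything above applies to it. For locally Lipschitz functions $\phi,w$ on an open subset of $\YY$,
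\begin{equation}\label{eq:tensor}
(\nabla\phi\cdot\nabla w)(x,t)=\big(\nabla\phi(\cdot,t)\cdot\nabla w(\cdot,t)\big)(x)+\partial_t\phi(x,t)\,\partial_tw(x,t)\qquad\tmass\text{-a.e.};
\end{equation}
see \cite[Section 6]{AGS} or \cite[Section 3]{APS}. For a function $h$ on a subset of $\XX$ we write $\tilde h\coloneqq h\circ\pi^1$. By \eqref{eq:tensor} and Fubini's theorem, $\pi^2$ is harmonic on $\YY$, and the $\tilde u^i$ are harmonic on $\Omega\times\RR$ when $u$ is as in Definition \ref{def:normals}. Also, $|\nabla\pi^2|=1$ holds $\tmass$-a.e., hence $\capa$-a.e.\ by quasi-continuity.

\subsubsection{Representation of the perimeter}
The following is needed only for Theorem \ref{thm:change}. Let $\sigma\coloneqq\Theta_n(\mass,\cdot)\HH^{n-1}$, and let $\HH^{\rm cod}$ be the spherical Hausdorff measure built from the gauge $\mass(B_r(x))/r$.

\begin{thm}[{\cite[Theorem 5.3]{Amb}, \cite[Section 3.1]{ABPrank}}]
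If $\chi_E\in\BV_\loc(\XX)$, then $|\DIFF\chi_E|$ and $\HH^{\rm cod}\mres\partial^*E$ have the same null sets. Moreover, $|\DIFF\chi_E|=\sigma\mres\FF E$, where $\FF E\subseteq\partial^*E$ is the reduced boundary.
\end{thm}

We use it in the form
\begin{equation}\label{eq:repr}
|\DIFF\chi_E|=\sigma\mres\partial^*E.
\end{equation}
Since $\HH^{\rm cod}(\partial^*E\setminus\FF E)=0$, this only requires $\sigma\ll\HH^{\rm cod}$. Now $\{\Theta_n>0\}$ is covered by the sets $Z_j\coloneqq\{x:\mass(B_r(x))\ge r^n/j\text{ for all }r<1/j\}$. By doubling, a ball $B_r(y)$ with $r<1/j$ that meets $Z_j$ satisfies $r^{n-1}\le Cj\,\mass(B_r(y))/r$. Hence every $\HH^{\rm cod}$-null subset of $Z_j$ is $\HH^{n-1}$-null.

\section{Main results}

Throughout this section $f:\XX\to\RR$ is a Borel function, and
\[
F\coloneqq\tilde f-\pi^2,\qquad P\coloneqq|\DIFF\chi_{\GG_f}|.
\]
When $f\in\BV_\loc(\XX)$, we fix $u$ as in Definition \ref{def:normals} and a bounded Borel representative of $\nu_f^u$. We then set $S\coloneqq C_f\cup J_f$ and
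\[
A_f\coloneqq\sqrt{1+g_f^2}\,\mass+|\DIFF f|\mres S,\qquad
(a,b)\coloneqq\begin{cases}(g_f,1)\big/\sqrt{1+g_f^2}&\text{on }\XX\setminus S,\\ (1,0)&\text{on }S.\end{cases}
\]
Since $\mass(S)=0$ and $|\DIFF f|=g_f\mass+|\DIFF f|\mres S$, we have
\begin{equation}\label{eq:ab}
a^2+b^2=1,\qquad aA_f=|\DIFF f|,\qquad bA_f=\mass,\qquad A_f\le|\DIFF f|+\mass.
\end{equation}
We also regard $a$, $b$ and $\nu_f^u$ as functions of $(x,t)$ that do not depend on $t$.

\subsection{Auxiliary results}
The first two lemmas compute the derivative of $F$. The third relates $F$ to the subgraph.

\begin{lem}\label{lem:lift}
We have $f\in\BV_\loc(\XX)$ if and only if $\tilde f\in\BV_\loc(\YY)$. In that case $|\DIFF\tilde f|=|\DIFF f|\otimes\LL^1$ and, $|\DIFF\tilde f|$-a.e.,
\[
\nu_{\tilde f}\cdot\nabla\pi^2=0\quad\text{on }\YY,\qquad\nu_{\tilde f}\cdot\nabla\tilde u^i=(\nu_f^u)_i\quad\text{on }\Omega\times\RR.
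\]
\end{lem}

\begin{proof}
Local integrability of $f$ and of $\tilde f$ are equivalent, so we assume both. Let $U\subseteq\XX$ be bounded and open, and let $I$ be a bounded open interval. Composing approximations of $f$ with $\pi^1$ gives $|\DIFF\tilde f|(U\times I)\le\LL^1(I)\,|\DIFF f|(U)$.

Conversely, let $w_j\in\LIP_\loc(U\times I)$ converge to $\tilde f$ in $L^1_\loc(U\times I)$, and let $I'\subseteq I$ be a nondegenerate compact interval. The averages $f_j\coloneqq\LL^1(I')^{-1}\int_{I'}w_j(\cdot,t)\dd t$ are locally Lipschitz and converge to $f$ in $L^1_\loc(U)$. Fatou's lemma, applied to the bounded difference quotients, gives
\[
\LL^1(I')\lip f_j(x)\le\int_{I'}\lip w_j(x,t)\dd t.
\]
Hence $\LL^1(I')\,|\DIFF f|(U)\le|\DIFF\tilde f|(U\times I)$. Letting $I'$ increase to $I$, we get $|\DIFF\tilde f|(U\times I)=\LL^1(I)\,|\DIFF f|(U)$. This proves the equivalence and the product formula.

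Next, by \eqref{eq:tensor}, Fubini's theorem and \eqref{eq:GGharm} on $\XX$,
\[
\int\tilde f\,\nabla\phi\cdot\nabla\pi^2\dd\tmass=\int\tilde f\,\partial_t\phi\dd\tmass=0,\qquad
-\int\tilde f\,\nabla\phi\cdot\nabla\tilde u^i\dd\tmass=\int_\RR\int_\Omega\phi\,(\nu_f^u)_i\dd|\DIFF f|\dd t,
\]
for $\phi$ in $\LIP_c(\YY)$ and in $\LIP_c(\Omega\times\RR)$, respectively. Comparison with \eqref{eq:GGharm} on $\YY$ gives the two components of $\nu_{\tilde f}$.
\end{proof}

\begin{lem}\label{lem:DF}
If $f\in\BV_\loc(\XX)$, then $F\in\BV_\loc(\YY)$ and $|\DIFF F|=A_f\otimes\LL^1$. Moreover, $|\DIFF F|$-a.e.,
\begin{equation}\label{eq:nuF}
\nu_F\cdot\nabla\pi^2=-b\quad\text{on }\YY,\qquad\nu_F\cdot\nabla\tilde u^i=a\,(\nu_f^u)_i\quad\text{on }\Omega\times\RR.
\end{equation}
\end{lem}

\begin{proof}
Both $\tilde f$ and $\pi^2$ belong to $\BV_\loc(\YY)$, hence so does $F$. Put
\[
\alpha\coloneqq A_f\otimes\LL^1,\qquad\xi\coloneqq a\,\nu_{\tilde f}-b\,\nabla\pi^2.
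\]
By \eqref{eq:ab} and Lemma \ref{lem:lift}, we have $a\alpha=|\DIFF\tilde f|$, $b\alpha=\tmass$ and $\alpha\le|\DIFF\tilde f|+\tmass\ll\capa$. By the same lemma, $\nu_{\tilde f}$ and $\nabla\pi^2$ are orthonormal $\alpha$-a.e.\ on $\{a>0\}$. Thus $|\xi|^2=a^2+b^2=1$ holds $\alpha$-a.e. For $v\in\VV(\YY)$,
\[
-\int F\dive v\dd\tmass=\int v\cdot\nu_{\tilde f}\dd|\DIFF\tilde f|-\int v\cdot\nabla\pi^2\dd\tmass=\int v\cdot\xi\dd\alpha.
\]
Lemma \ref{lem:polar} a) gives $|\DIFF F|=\alpha$ and $\nu_F=\xi$. Now \eqref{eq:nuF} follows from Lemma \ref{lem:lift}.
\end{proof}

\begin{lem}\label{lem:translate}
Let $\tau_s(x,t)\coloneqq(x,t-s)$. Then $\{F>s\}=\tau_s(\GG_f)$ for every $s\in\RR$. If $\chi_{\{F>s\}}\in\BV_\loc(\YY)$ for one value of $s$, then this holds for all $s$, with $|\DIFF\chi_{\{F>s\}}|=(\tau_s)_*P$. In that case, for every Borel set $B\subseteq\XX$ and every bounded open interval $I$,
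\begin{equation}\label{eq:translate}
\int_\RR|\DIFF\chi_{\{F>s\}}|(B\times I)\dd s=\LL^1(I)\,P(B\times\RR).
\end{equation}
\end{lem}

\begin{proof}
The inequality $F(x,t)>s$ means that $(x,t+s)\in\GG_f$, and each $\tau_s$ is a measure-preserving isometry of $\YY$. This gives everything but \eqref{eq:translate}. By Tonelli's theorem, the left-hand side of \eqref{eq:translate} equals $\int_{B\times\RR}\int_\RR\chi_I(t-s)\dd s\dd P(x,t)$, which is the right-hand side.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:area}]
Let $f\in\BV_\loc(\XX)$. Then $F\in\BV_\loc(\YY)$, so $\chi_{\{F>s\}}\in\BV_\loc(\YY)$ for a.e.\ $s$, and Lemma \ref{lem:translate} applies. By \eqref{eq:translate}, \eqref{eq:coarea} and Lemma \ref{lem:DF},
\[
P(B\times\RR)=|\DIFF F|\big(B\times(0,1)\big)=A_f(B)\qquad\text{for every Borel set }B\subseteq\XX.
\]
This is the stated formula, and $A_f(B)$ is finite when $B$ is bounded.

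Conversely, suppose that $P$ is finite on cylinders with bounded base. By \eqref{eq:coarea} and \eqref{eq:translate}, the truncations $F_M\coloneqq\max\{-M,\min\{F,M\}\}$ satisfy
\[
\sup_M|\DIFF F_M|(U\times I)\le\LL^1(I)\,P(U\times\RR)<\infty
\]
for every bounded open $U\subseteq\XX$ and every bounded open interval $I$. By \eqref{eq:poincare} and Fatou's lemma, $|F(p)-F(q)|$ is integrable on $Q\times Q$ for every ball $Q\subseteq\YY$. So $F-F(q)\in L^1(Q)$ for some $q$, and therefore $F\in L^1_\loc(\tmass)$. Now \eqref{eq:coarea} and \eqref{eq:translate} give $F\in\BV_\loc(\YY)$. Hence $\tilde f=F+\pi^2\in\BV_\loc(\YY)$, and $f\in\BV_\loc(\XX)$ by Lemma \ref{lem:lift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
We show that, $P$-a.e.,
\begin{equation}\label{eq:nuG}
\nu_{\GG_f}\cdot\nabla\pi^2=-b\quad\text{on }\YY,\qquad\nu_{\GG_f}\cdot\nabla\tilde u^i=a\,(\nu_f^u)_i\quad\text{on }\Omega\times\RR.
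\end{equation}
Let $(w,\theta,W)$ be either $(\pi^2,-b,\YY)$ or $(\tilde u^i,a(\nu_f^u)_i,\Omega\times\RR)$. By \eqref{eq:coarea}, the exceptional set in \eqref{eq:nuF} is $|\DIFF\chi_{\{F>s\}}|$-null for a.e.\ $s$. By Lemma \ref{lem:polar} b), we can therefore fix one $s$ such that $\nu_{\{F>s\}}\cdot\nabla w=\theta$ holds $|\DIFF\chi_{\{F>s\}}|$-a.e.\ on $W$. By \eqref{eq:GGharm} and Lemma \ref{lem:translate},
\[
-\int_{\tau_s(\GG_f)}\nabla\phi\cdot\nabla w\dd\tmass=\int\phi\,\theta\dd(\tau_s)_*P\qquad\text{for all }\phi\in\LIP_c(W).
\]
We have $\tau_s(W)=W$ and $\theta\circ\tau_s=\theta$, while $w\circ\tau_s-w$ is constant. Changing variables by $\tau_s$ thus gives the same identity with $s=0$. By \eqref{eq:GGharm}, that identity says that $\nu_{\GG_f}\cdot\nabla w=\theta$ holds $P$-a.e.\ on $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:change}]
We first describe $P$ along the vertical lines.
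\smallskip

\emph{Step 1: over $\XX\setminus S$.} For $\phi\in\LIP_c(\YY)$, formulas \eqref{eq:nuG} and \eqref{eq:GGharm} give
\[
\int\phi\,b\dd P=\int_{\GG_f}\partial_t\phi\dd\tmass=\int\phi(x,f(x))\dd\mass(x).
\]
So $bP=(\mathrm{id},f)_*\mass$. Since $b>0$ outside $S$ and $f=\bar f$ holds $\mass$-a.e., we have $t=\bar f(x)$ for $P$-a.e.\ $(x,t)$ with $x\notin S$.
\smallskip

\emph{Step 2: over $S$.} Let $B\subseteq S$ be bounded and Borel. Given a bounded interval $I=(c,d)$, put $h\coloneqq\max\{c,\min\{f,d\}\}$. The sets $\GG_f$ and $\GG_h$ agree in the open set $\XX\times I$. Using Theorem \ref{thm:area} for $h$, then $\mass(B)=0$, then \eqref{eq:coarea}, we find
\[
P(B\times I)\le|\DIFF\chi_{\GG_h}|(B\times\RR)=|\DIFF h|(B)=\int_I|\DIFF\chi_{\{f>t\}}|(B)\dd t.
\]
As functions of $I$, the first and last terms are finite measures on $\RR$, so the inequality extends to all Borel sets $I$. Both measures have total mass $|\DIFF f|(B)$, hence they are equal. By a monotone class argument and \eqref{eq:repr}, for every Borel function $\psi\ge0$ on $\YY$,
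\begin{equation}\label{eq:slices}
\int_{S\times\RR}\psi\dd P=\int_\RR\int_{S\cap\partial^*\{f>t\}}\psi(x,t)\dd\sigma(x)\dd t.
\end{equation}
By \eqref{eq:sandwich}, it follows that $f^\wedge(x)\le t\le f^\vee(x)$ for $P$-a.e.\ $(x,t)\in S\times\RR$. Together with Step 1, this gives
\begin{equation}\label{eq:graph}
t=\bar f(x)\qquad\text{for $P$-a.e.\ }(x,t)\in(\XX\setminus J_f)\times\RR.
\end{equation}

The measure $\sigma\mres J_f$ is sigma-finite: apply \eqref{eq:sandwich} and \eqref{eq:repr} to a countable dense set of levels $t$ with $\chi_{\{f>t\}}\in\BV_\loc(\XX)$. Now take $\psi$ vanishing outside $J_f\times\RR$, and bound the right-hand side of \eqref{eq:slices} from below and from above using \eqref{eq:sandwich}. By Tonelli's theorem the two bounds coincide, so
\begin{equation}\label{eq:jump}
\int_{J_f\times\RR}\psi\dd P=\int_{J_f}\int_{f^\wedge(x)}^{f^\vee(x)}\psi(x,t)\dd t\dd\sigma(x).
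\end{equation}

\emph{Step 3: conclusion.} By \eqref{eq:nuG}, $\nu^u_{\GG_f}=(a\nu_f^u,-b)$ holds $P$-a.e.\ on $D\times\RR$. This function is bounded, and $P(D\times\RR)<\infty$. In items i) and ii), \eqref{eq:graph} lets us replace $\varphi(x,t)$ by $\varphi(x,\bar f(x))$. The integrands then depend only on $x$, and both items follow from $\pi^1_*P=A_f$, $aA_f=|\DIFF f|$ and $bA_f=\mass$. On $J_f$ we have $(a,b)=(1,0)$. This gives item iv), and item iii) is \eqref{eq:jump} applied to the positive and negative parts of $\chi_{D\times\RR}\,\varphi\,(\nu_f^u)_i$.
\end{proof}

\end{document}
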